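# Quenched large deviations for Glauber evolution with Kac interaction: arbitrary fields and arbitrary volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Glauber dynamics of Ising spins with an integrable Kac potential in a quenched external field, on a torus or on $\mathbb Z^d$. We prove that the empirical magnetization satisfies a large deviation principle if and only if the joint empirical measure of positions, fields and initial spins converges, and we identify the rate functional. In particular, the theorem of Benois, Mourragui, Orlandi, Saada and Triolo for finitely valued fields extends to i.i.d. fields with any law. In finite volume the principle survives every perturbation of the couplings that is small in cut norm. We also prove a principle of volume order on tori arbitrarily larger than the interaction range. Its rate functional is given by a cell problem. In contrast with equilibrium, it is in general not the convex envelope of the Curie–Weiss functional.

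*Key words:* Glauber dynamics; Kac interaction; random environment; large deviations.

## 1. Introduction

We study $\pm1$ spins which interact through a Kac potential of range $\gamma^{-1}$, feel a frozen external field, and evolve by Glauber dynamics. Such potentials go back to [KUH] and [LP]. As $\gamma\to0$ the magnetization follows a nonlocal evolution equation. We ask for the probability of any other evolution, the disorder being fixed.

Without disorder this question was answered by Comets [C1]. Benois, Mourragui, Orlandi, Saada and Triolo [BMOST] proved a quenched large deviation principle (LDP) in a random field. They assume an i.i.d. field with finitely many values, a $C^1$ potential, a continuous initial profile, and a torus of side $\gamma^{-1}$. Their proof colors the sites by the value of the field and approximates trajectories of finite cost by smooth ones.

Several related results are available. For mean field diffusions in random media, see [DD] for the annealed and [Lu] for the quenched problem. Müller [Mu] treats diffusions on a torus with square integrable kernels. Diffusions on random graphs of diverging degree are studied in [OR] and [CDG]. For jump processes the closest work is that of MacLaurin [Ma], who allows general finite state spaces on sparse networks. He assumes a compact position space, a Lipschitz limiting kernel, rates bounded away from zero, and a uniform bound on the rescaled degrees. This comes close to the case of a bounded field and a smooth potential on a fixed torus. Birmpa, Dirr and Tsagkarogiannis [BDT] obtain estimates on diverging scales for the motion of an interface without disorder.

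We prove three things.

1. For every $J\in L^1$, on a torus or on all of $\mathbb Z^d$, we give a necessary and sufficient condition on the field and the initial spins for the LDP to hold (Theorem 2.1). It involves no moment, independence or regularity. On a torus the couplings need only be close to the Kac couplings in cut norm, with no bound on the degrees.
2. If the side of the torus is much larger than $\gamma^{-1}$, with no restriction on the ratio, an LDP holds at the speed of the volume (Theorem 2.4).
3. The equilibrium theorem of [LP] suggests that, for ferromagnets, this last rate functional should be the convex envelope of the Curie–Weiss one. At strong coupling this is false, for every ferromagnetic potential and every time horizon (Theorem 2.5). The reason is nucleation, a mechanism studied in [C1] and [BDT].

To our knowledge, the necessity statement, the LDP on $\mathbb Z^d$ and the volume order results are new even without disorder. The time horizon is fixed throughout, and perturbed couplings are treated only in finite volume.

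We freeze the interaction along a trajectory, as Dawson and Gärtner [DG] did for diffusions. A moment bound for the Radon–Nikodym derivative, uniform in the external field, makes any smoothing of trajectories unnecessary. It is also quadratic in the change of the local field, and this gives both the infinite volume lower bound and the necessity statement. For large tori we use the block decomposition of [LP].

Section 2 contains the model and the results, Section 3 the rate functional, and Section 4 the changes of measure. The two bounds are proved in Sections 5 and 6, and necessity in Section 7. Section 8 deals with perturbed couplings and large volumes. Proofs concerning the rate functional are in Appendix A, and the remaining technical proofs in Appendix B.

## 2. The model and the main results

**The space of configurations.** Let $\gamma^{-1}\in\mathbb N$ and $\ell\in\mathbb N\cup\{\infty\}$. Put $\Lambda=\mathbb R^d/\ell\mathbb Z^d$ and $\Lambda_\gamma=\mathbb Z^d/\ell\gamma^{-1}\mathbb Z^d$, read as $\mathbb R^d$ and $\mathbb Z^d$ if $\ell=\infty$. Functions and measures on a torus are identified with periodic ones. A *window* $W$ is $\Lambda$ itself if $\ell<\infty$, and a cube $[-R,R]^d$ otherwise. Configurations are elements of $\{\pm1\}^{\Lambda_\gamma}$.

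**The disorder and the initial condition.** For each $\gamma$ fix a field $\alpha=\alpha^\gamma:\Lambda_\gamma\to\overline{\mathbb R}=[-\infty,\infty]$ and an initial configuration $\sigma^\gamma$. Both are deterministic. Set
$$\nu^\gamma=\gamma^d\sum_{x\in\Lambda_\gamma}\delta_{(\gamma x,\alpha(x),\sigma^\gamma(x))}.\tag{2.1}$$
This family is vaguely relatively compact. Each limit point has the form $\nu=dr\,\nu_r(da,ds)$, with probability measures $\nu_r$ on $\overline{\mathbb R}\times\{\pm1\}$.

**The Kac potential.** Let $J\in L^1(\mathbb R^d)$, with no condition of sign or symmetry. Define
$$j_\gamma(z)=\int_{\gamma z+\gamma[-\frac12,\frac12)^d}J(r)\,dr,\qquad (J_\gamma\sigma)(x)=\sum_{z\in\mathbb Z^d}j_\gamma(z)\sigma(x-z).$$
The absolute row and column sums of the matrix $J_\gamma$ are at most $\|J\|_1$. On $\mathbb Z^d$ the coupling matrix is $A_\gamma=J_\gamma$. On a torus it is any real matrix such that
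$$\|A_\gamma-J_\gamma\|=o(|\Lambda_\gamma|),\qquad\text{where }\ \|B\|=\max_\sigma\sum_x|(B\sigma)(x)|.\tag{2.2}$$

**The Glauber dynamics.** The spin at $x$ flips at rate $c\big(\sigma(x),\alpha(x)+(A_\gamma\sigma)(x)\big)$, where
$$c(s,z)=\tfrac12(1-s\tanh z).$$
The temperature is absorbed in $J$ and $\alpha$. We fix $T>0$ and write $P$ for the law of $(\sigma_t)_{t\le T}$ started at $\sigma^\gamma$. The model of [BMOST] has $\ell=1$ and $A_\gamma(x,y)=\gamma^dJ(\gamma(x-y))$ with $J\in C^1(\Lambda)$. It satisfies (2.2).

**The measure spaces.** Let $\mathcal M$ be the space of signed measures on $\Lambda$ with variation at most one on each open unit cube. It is compact and metrizable for the vague topology. The empirical magnetization
$$\pi^\gamma_t=\gamma^d\sum_x\sigma_t(x)\delta_{\gamma x}$$
is an element of the Skorohod space $D([0,T],\mathcal M)$.

**The colored particle system.** Let $D=D([0,T],\{\pm1\})$, with a bounded complete Skorohod metric for which $\omega\mapsto\omega_T$ is Lipschitz. Set
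$$L^\gamma=\gamma^d\sum_x\delta_{(\gamma x,\alpha(x),\sigma_\cdot(x))}.$$
It belongs to the Polish space $\mathcal X$ of positive measures on $\Lambda\times\overline{\mathbb R}\times D$ with mass at most one above each open unit cube. The test functions are bounded, continuous, and vanish outside a window. We have $\pi^\gamma=\Phi(L^\gamma)$, where $\Phi(Q)_t(dr)=\int\omega_t\,Q(dr,da,d\omega)$.

An LDP at speed $v_\gamma$ means the usual bounds on $v_\gamma^{-1}\log P$ for closed and open sets, with a lower semicontinuous rate functional. The functional is *good* if its level sets are compact.

**Theorem 2.1.** *Let $\ell\in\mathbb N\cup\{\infty\}$ and $J\in L^1(\mathbb R^d)$. For arbitrary fields and initial configurations, the following are equivalent.*

*(i) $\nu^\gamma$ converges vaguely to some $\nu$.*

*(ii) $L^\gamma$ satisfies an LDP at speed $\gamma^{-d}$.*

*(iii) $\pi^\gamma$ satisfies an LDP at speed $\gamma^{-d}$.*

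*In this case the rate functionals are the good functionals $I_\nu$ and $\widetilde I_\nu$ of (3.3), and $\widetilde I_\nu$ determines $\nu$. The same holds along any subsequence of values of $\gamma$.*

A random field on $\mathbb Z^d$ is transferred to a torus by restriction to $[0,\ell\gamma^{-1})^d$. Let $\mathrm{Ber}(m)$ be the law on $\{\pm1\}$ with mean $m$.

**Corollary 2.2.** *Let $\kappa$ be any law on $\overline{\mathbb R}$ and let $m_0:\Lambda\to[-1,1]$ be measurable. In each of the following cases, the conclusions of Theorem 2.1 hold almost surely with $\nu_r=\kappa\otimes\mathrm{Ber}(m_0(r))$.*

*(a) The field is i.i.d. with law $\kappa$, and the $\sigma^\gamma$ are deterministic with $\pi_0^\gamma\to m_0\,dr$.*

*(b) The field is stationary and ergodic with marginal $\kappa$. The initial spins are independent of each other and of the field, and their means are the averages of $m_0$ over the lattice cells.*

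*On a torus one may also keep each bond independently with probability $q_\gamma$ and multiply its coupling by $1/q_\gamma$, provided $\max_{x,y}|J_\gamma(x,y)|=o(q_\gamma)$.*

Case (a) contains the main theorem of [BMOST]. For bounded $J$ with compact support, the dilution condition holds as soon as $q_\gamma\gamma^{-d}\to\infty$, however slowly.

**Remark 2.3.** In (a), independence cannot be weakened to ergodicity. Take $\ell=1$, $\alpha(x)=\pm(-1)^{x_1}$ with one fair random sign, and $\sigma^\gamma(x)=(-1)^{x_1+\gamma^{-1}}$. Then $\pi^\gamma_0\to0$. But $\nu^\gamma$ has two limit points, so no LDP holds.

**Large volumes.** Now let $\ell=\ell_\gamma\in\mathbb N$ tend to infinity at an arbitrary speed. Put $n=|\Lambda_\gamma|$, let $\mathbb T$ be the unit torus, and set
$$\mathbf L^\gamma=\frac1n\sum_x\delta_{(\gamma x/\ell_\gamma,\alpha(x),\sigma_\cdot(x))}.$$
We assume that the data are locally homogeneous on the scale of the interaction. That is, there is a measurable family of probability measures $(\nu_r)_{r\in\mathbb T}$ such that, for all $\varphi\in C_c(\mathbb R^d)$ and $f\in C(\overline{\mathbb R}\times\{\pm1\})$,
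$$\int_{[0,1)^d}\Big|\gamma^d\sum_{x\in\mathbb Z^d}\varphi(\gamma x-\ell_\gamma r)f(\alpha(x),\sigma^\gamma(x))-\nu_r(f)\int\varphi\Big|\,dr\longrightarrow0.\tag{2.3}$$
For a law $\mu$ on $\overline{\mathbb R}\times\{\pm1\}$, let $I_{k,\mu}$ be the functional $I_\nu$ on the torus of side $k$ with $\nu=dr\otimes\mu$. For bounded Lipschitz $g$ on $\overline{\mathbb R}\times D$, put
$$\Psi_{k,\mu}(g)=k^{-d}\sup_Q\{Q(g)-I_{k,\mu}(Q)\}.\tag{2.4}$$

**Theorem 2.4.** *The limit $\Psi_\mu=\lim_k\Psi_{k,\mu}$ exists and equals $\sup_k\Psi_{k,\mu}$. Under (2.2) and (2.3), $\mathbf L^\gamma$ satisfies an LDP at speed $n$ with the good convex rate functional*
$$\mathbf I(Q)=\sup_G\Big\{Q(G)-\int_{\mathbb T}\Psi_{\nu_r}(G(r,\cdot))\,dr\Big\},$$
*where $G$ ranges over bounded Lipschitz functions. The magnetization $\Phi(\mathbf L^\gamma)$ satisfies an LDP with rate functional $\inf\{\mathbf I(Q):\Phi(Q)=\pi\}$.*

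*The hypotheses hold almost surely in case (b) of Corollary 2.2, with $m_0$ defined on $\mathbb T$ and cells of side $\gamma/\ell_\gamma$. The same dilution is allowed.*

Let $\Psi^{\rm CW}_\mu$ be given by (2.4) with $k=1$ and $Q$ restricted to the homogeneous measures $dr\otimes q$. It is the Legendre transform of the random field Curie–Weiss action, hence also of its convex envelope. The convex envelope formula would therefore imply $\Psi_\mu=\Psi_\mu^{\rm CW}$.

**Theorem 2.5.** *Let $J=\beta J_0$, where $J_0\ge0$ is even and has integral one. Let $\mu=\kappa\otimes\delta_{-1}$ with $\kappa$ supported in $[-b,b]$, and let $g_\beta=\frac\beta4(1+\omega_T)$. For every $T>0$,*
$$\Psi^{\rm CW}_\mu(g_\beta)\le Te^{2b}\quad\text{for all }\beta>0,\qquad\text{whereas}\qquad\lim_{\beta\to\infty}\beta^{-1}\Psi_\mu(g_\beta)=\tfrac12 .$$

## 3. Rate functional

Fix $\ell$ and $\nu=dr\,\nu_r$, and write $y=(r,a,s)$. Let $u=J*m$ for a measurable function $m_t(r)$ with $|m|\le1$. Then $|u|\le\|J\|_1$, and $u$ is continuous in $r$, uniformly in $t$.

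Denote by $P^u_y$ the law of one spin which starts at $s$ and flips at rate $c(\omega_t,a+u_t(r))$. Its mean at time $t$, and the corresponding magnetization, are
$$\xi^u_t(y)=se^{-t}+\int_0^te^{-(t-t')}\tanh(a+u_{t'}(r))\,dt',\qquad M^u_t(r)=\int\xi_t^u(r,a,s)\,\nu_r(da,ds).\tag{3.1}$$

Let $\mathcal X_\nu$ be the closed set of $Q\in\mathcal X$ whose image under $(r,a,\omega)\mapsto(r,a,\omega_0)$ is $\nu$. For such $Q$ write $Q=\nu(dy)Q_y(d\omega)$, $\Phi(Q)_t=m^Q_t\,dr$ and $u^Q=J*m^Q$. With $H$ the relative entropy, set
$$I^u_W(Q)=\int_{r\in W}H(Q_y\,|\,P^u_y)\,\nu(dy),\qquad I^u=\sup_WI^u_W.\tag{3.2}$$
The rate functionals are
$$I_\nu(Q)=\begin{cases}I^{u^Q}(Q)&\text{if }Q\in\mathcal X_\nu,\\ \infty&\text{otherwise,}\end{cases}\qquad\quad \widetilde I_\nu(\pi)=\inf\{I_\nu(Q):\Phi(Q)=\pi\}.\tag{3.3}$$

We give two further representations. For $|\phi|\le1$ let
$$\Gamma(\phi,v,z)=\sum_{s=\pm1}\frac{1+s\phi}2\,c(s,z)(e^{-2sv}-1),\qquad\mathcal H(\phi,g,z)=\sup_{v\in\mathbb R}\{gv-\Gamma(\phi,v,z)\}.$$
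A *coloring* of $m$ is a measurable function $\phi_t(r,a)\in[-1,1]$ with three properties:

- it is absolutely continuous in $t$;
- $\phi_0(r,a)$ is the conditional $\nu$-mean of $s$ given $(r,a)$;
- $\int\phi_t(r,a)\,\nu_r(da)=m_t(r)$.

Its action is
$$S(\phi)=\int_0^T\!\!\int\mathcal H\big(\phi_t,\dot\phi_t,a+J*m_t(r)\big)\,\nu(dr,da)\,dt.$$

**Proposition 3.1.** *$\widetilde I_\nu(\pi)=\infty$ unless $t\mapsto\pi_t$ is continuous and $\pi_t=m_t\,dr$ with $|m|\le1$. For such $\pi$, with $u=J*m$,*
$$\widetilde I_\nu(\pi)=\inf_{\phi}S(\phi)=\sup_{V}\Big\{\iint V_t(r)m_t(r)\,dr\,dt-\int\log P^u_y\big(e^{\int_0^TV_t(r)\omega_t\,dt}\big)\,\nu(dy)\Big\}.\tag{3.4}$$
*Here $\phi$ ranges over the colorings of $m$, and $V$ over $C_c([0,T]\times\Lambda)$. Moreover, if $I_\nu(Q)<\infty$, the conditional mean $\phi^Q_t(r,a)$ of $\omega_t$ is a coloring of $m^Q$, and $S(\phi^Q)\le I_\nu(Q)$.*

For $\kappa=\sum p_i\delta_{a_i}$, the substitution $m_i=p_i\phi(\cdot,a_i)$ turns $S$ into the colored functional of [BMOST].

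The next lemma controls the effect of removing all forcing outside a window.

**Lemma 3.2.** *Let $I_\nu(Q)<\infty$, and let $W$ be a window or the empty set. There is a unique $\widehat m$ with $|\widehat m|\le1$, $\widehat m=m^Q$ on $W$, and $\widehat m=M^{J*\widehat m}$ off $W$. It satisfies*
$$\sup_{t\le T}\|\widehat m_t-m^Q_t\|_{L^2(\Lambda)}^2\le2e^{2T\|J\|_1}\big(I_\nu(Q)-I^{u^Q}_W(Q)\big).\tag{3.5}$$

For $W=\emptyset$, $\widehat m$ is the solution $\bar m$ of the hydrodynamic equation
$$\partial_tm=-m+\int\tanh(a+J*m)\,\nu_r(da),\qquad m_0(r)=\int s\,\nu_r(ds).$$
Put $\bar u=J*\bar m$. By (3.5), $\nu(dy)P_y^{\bar u}$ is the only zero of $I_\nu$. Hence, once $I_\nu$ is known to be good, $\bar m$ is the only zero of $\widetilde I_\nu$.

## 4. The perturbed dynamics and Radon–Nikodym derivative

Give the sites independent Poisson clocks of rate one. We say that the spins *evolve in the predictable field* $w_t(x)$ if, at a ring at $(t,x)$, the spin is reset to $s$ with conditional probability $c(-s,\alpha(x)+w_t(x))$. The Glauber dynamics is the case $w_t=A_\gamma\sigma_{t-}$.

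We realize each reset by comparing $\tanh(\alpha+w)$ with a uniform mark in $(-1,1)$. Two spins that share a ring and a mark, in fields $w$ and $w'$, then receive different values with probability at most $|w-w'|/2$. The same coupling shows that $y\mapsto P_y^u$ is continuous. On $\mathbb Z^d$ the construction has a unique solution because $\sum|j_\gamma|<\infty$; see [Li, Ch. I] for the general theory.

**Lemma 4.1.** *Let the spins evolve in the field $w$ under $P$. Let $F$ be a finite set of sites, and let $w'$ be predictable with $|w-w'|\le b$ on $F$. Put*
$$\Delta=\sum_{x\in F}\int_0^T|w_t(x)-w'_t(x)|^2dt.$$
*There is an equivalent measure $P'=Z\,P$ under which the spins of $F$ evolve in $w'$ and the others in $w$. The intensity of the marked rings is multiplied by at most $e^{2b}$. For each real $p$ there is $C=C(p,b)$ such that*
$$E\big[Z^pe^{-C\Delta}\big]\le1.\tag{4.1}$$

**Proof.** To a ring in $F$ with outcome $s$ attach the factor $\rho=c(-s,\alpha+w')/c(-s,\alpha+w)$, with $\rho=1$ if $\alpha=\pm\infty$. Since $|\partial_z\log c|\le2$, we have $|\log\rho|\le2|w-w'|$. The conditional mean of $\rho$ is one. So the product $Z_t$ of these factors up to time $t$ is a martingale. By Girsanov's theorem for point processes, $Z=Z_T$ multiplies the intensities by $\rho$.

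Taylor's formula gives $\rho^p\le1+p(\rho-1)+C|w-w'|^2$. Hence $Z_t^pe^{-C\Delta_t}$ is a supermartingale, where $\Delta_t$ is $\Delta$ computed up to time $t$. ∎

Note that $E'[Z^{-p}e^{-C\Delta}]=E[Z^{1-p}e^{-C\Delta}]$. By Hölder's inequality, for $p>1$ and any event $\mathcal A\subset\{\Delta\le\delta\}$,
$$P'(\mathcal A)\le e^{C\delta}P(\mathcal A)^{1-1/p},\qquad P(\mathcal A)\le e^{C\delta}P'(\mathcal A)^{1-1/p}.\tag{4.2}$$
For a single spin and any law $q$ on $D$ we also have
$$H(q\,|\,P_y^{u'})\le\Big(1+\frac1p\Big)H(q\,|\,P^u_y)+C\int_0^T|u_t(r)-u'_t(r)|^2dt.\tag{4.3}$$
To see this, let $f=dP^u_y/dP^{u'}_y$. The left side equals $H(q|P^u_y)+q(\log f)$, and $p\,q(\log f)\le H(q|P_y^u)+\log P^u_y(f^p)$. The last term is bounded by (4.1) and Jensen's inequality.

The next two lemmas are proved in Appendix B.

**Lemma 4.2.** *Whatever the predictable field, $L^\gamma$ and its restrictions to windows are exponentially tight at speed $\gamma^{-d}$, and $\mathbf L^\gamma$ is exponentially tight at speed $n$.*

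**Lemma 4.3.** *Let $X^\gamma$ be a finite sum of independent random positive measures on a Polish space. Suppose that their masses are deterministic, have bounded sum, and have maximum tending to zero. Suppose that $X^\gamma$ is exponentially tight at speed $v_\gamma\to\infty$, and that*
$$\Psi(G)=\lim v_\gamma^{-1}\log Ee^{v_\gamma X^\gamma(G)}$$
*exists for all bounded Lipschitz $G$. Then $X^\gamma$ satisfies an LDP with the good rate functional $\Psi^*(Q)=\sup_G\{Q(G)-\Psi(G)\}$.*

No differentiability of $\Psi$ is required. This matters in Section 8.

**The frozen dynamics.** From here to the end of Section 6 we assume $A_\gamma=J_\gamma$ and $\nu^\gamma\to\nu$. Fix $Q\in\mathcal X_\nu$, $u=u^Q$ and a window $W$. Apply Lemma 4.1 with
$$F=\{x:\gamma x\in W\},\qquad w'_t(x)=u_t(\gamma x),\qquad b=2\|J\|_1,$$
and call the resulting objects $P^W$ and $\Delta_W$. Under $P^W$ the spins inside $W$ are independent, with laws $P^u_y$. They are also independent of the clocks and marks outside $W$. Let $L_W^\gamma$ be the restriction of $L^\gamma$ to $W$.

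The following is a Sanov theorem of the kind found in [DG] and [C2].

**Proposition 4.4.** *Under $P^W$, $L^\gamma_W$ satisfies an LDP at speed $\gamma^{-d}$, with a good rate functional whose value at $Q|_W$ is $I^u_W(Q)$.*

**Proof.** By continuity of $y\mapsto P^u_y$, Lemma 4.3 applies with $\Psi(G)=\int_{r\in W}\log P_y^u(e^G)\,\nu(dy)$. The entropy inequality gives $\Psi^*(Q|_W)\le I^u_W(Q)$.

Conversely, let $R$ be the restriction of $\nu(dy)P^u_y$ to $W$. Then $\Psi(G)\le R(e^G-1)$. The measures $R$ and $Q|_W$ have the same mass, so
$$\sup_G\{Q|_W(G)-R(e^G-1)\}=H(Q|_W\,|\,R)=I^u_W(Q).\qquad∎$$

Finally, let $\tau^\gamma$ be configurations whose empirical magnetizations converge vaguely to $m\,dr$. Then
$$\sup_{\gamma x\in W}\big|(J_\gamma\tau^\gamma)(x)-J*m(\gamma x)\big|\longrightarrow0.\tag{4.4}$$
For $J\in C_c$ this follows from equicontinuity. Replacing $J$ by $J'$ changes each term by at most $\|J-J'\|_1$, which gives the general case.

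## 5. Upper bound

We use the standard local criterion [DZ, Theorem 4.1.11 and Lemma 1.2.18]. An exponentially tight family satisfies the LDP, and $I_\nu$ is good, provided that at every $Q$
$$\inf_O\limsup_{\gamma\to0}\gamma^d\log P(L^\gamma\in O)\le-I_\nu(Q)\le\inf_O\liminf_{\gamma\to0}\gamma^d\log P(L^\gamma\in O).\tag{5.1}$$
Here $O$ ranges over the open neighborhoods of $Q$.

We prove the first inequality. If $Q\notin\mathcal X_\nu$, then $L^\gamma$ eventually avoids some neighborhood of $Q$, because $\nu^\gamma\to\nu$.

Let $Q\in\mathcal X_\nu$ and fix $W$. Consider any sequence of trajectories with $\gamma\to0$ and $L^\gamma\to Q$. Outside the countable set of fixed jump times of $Q$, we have $\pi^\gamma_t\to m_t^Q\,dr$. By (4.4) and bounded convergence, $\gamma^d\Delta_W\to0$. Consequently, for each $\eta>0$ there is a neighborhood $O_\eta$ of $Q$ such that, for small $\gamma$,
$$L^\gamma\in O_\eta\ \Longrightarrow\ \gamma^d\Delta_W\le\eta.\tag{5.2}$$

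For $O\subset O_\eta$, (4.2) gives
$$P(L^\gamma\in O)\le e^{C\eta\gamma^{-d}}P^W(L^\gamma\in O)^{1-1/p},$$
where $C$ depends only on $p$ and $\|J\|_1$. Restriction to $W$ is continuous at $Q$. By Proposition 4.4 and lower semicontinuity, the left side of (5.1) is at most $C\eta-(1-1/p)I^u_W(Q)$. Let $\eta\to0$, then $p\to\infty$, then $W\uparrow\Lambda$. ∎

## 6. Lower bound

Let $I_\nu(Q)<\infty$ and let $O$ be a neighborhood of $Q$.

If $\ell<\infty$, take $W=\Lambda$. By (5.2) and (4.2),
$$P^W(L^\gamma\in O\cap O_\eta)\le e^{C\eta\gamma^{-d}}P(L^\gamma\in O)^{1-1/p}.$$
Proposition 4.4 then gives the second inequality of (5.1), on letting $\eta\to0$ and $p\to\infty$.

If $\ell=\infty$, only finitely many spins can be frozen, and we need the hydrodynamic behavior of the others. Let $\widehat m$ be as in Lemma 3.2 and put $\widehat u=J*\widehat m$.

**Lemma 6.1.** *Along a sequence $\gamma\to0$, fix trajectories of the spins inside $W$ such that $L^\gamma_W\to Q|_W$. Under $P^W$ conditioned on these trajectories,*
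$$\gamma^d\Delta_W\longrightarrow\int_0^T\!\!\int_W|\widehat u-u|^2\,dr\,dt\qquad\text{in probability.}$$

**Proof.** The conditioning does not affect the outside clocks and marks. Define $\tau(x)=\sigma(x)$ inside $W$. Outside $W$, let $\tau(x)$ start at $\sigma^\gamma(x)$ and evolve in the field $\widehat u_t(\gamma x)$, with the same clocks and marks as $\sigma(x)$.

The outside $\tau$-spins are independent, with means given by $\xi^{\widehat u}_t$. So for almost every $t$ the empirical magnetization of $\tau_t$ tends to $\widehat m_t\,dr$ in probability. By (4.4), $(J_\gamma\tau_t)(x)-\widehat u_t(\gamma x)\to0$ in mean, uniformly on windows.

Let $\varepsilon^\gamma_t(x)$ be the probability that $\sigma(x)$ and $\tau(x)$ have differed by time $t$. The coupling gives, uniformly on windows,
$$\varepsilon^\gamma_t(x)\le\frac12\int_0^tE\big|(J_\gamma\sigma_{t'})(x)-\widehat u_{t'}(\gamma x)\big|\,dt'\le\int_0^t\sum_z|j_\gamma(z)|\,\varepsilon^\gamma_{t'}(x-z)\,dt'+o(1).$$
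Put $e_t=\sup_R\limsup_\gamma\sup_{|\gamma x|\le R}\varepsilon_t^\gamma(x)$. The sums $\sum_{|\gamma z|>R}|j_\gamma(z)|$ tend to zero as $R\to\infty$, uniformly in $\gamma$. Fatou's lemma therefore yields $e_t\le\|J\|_1\int_0^te_{t'}\,dt'$, so $e\equiv0$.

Thus $(J_\gamma\sigma_t)(x)-\widehat u_t(\gamma x)\to0$ in mean, uniformly on $W$, for almost every $t$. The claim follows by bounded convergence. ∎

Fix $\eta>0$. By (3.5) and Young's inequality, $\iint|\widehat u-u|^2<\eta$ for all large $W$. For large $W$ there is also a neighborhood $O'$ of $Q|_W$ such that $L^\gamma_W\in O'$ implies $L^\gamma\in O$.

By Lemma 6.1 we can shrink $O'$ so that, for small $\gamma$, the conditional probability of $\{\gamma^d\Delta_W\le\eta\}$ is at least $1/2$ whenever $L^\gamma_W\in O'$. Otherwise we could extract a sequence contradicting the lemma. Hence, by (4.2),
$$\tfrac12P^W(L^\gamma_W\in O')\le P^W\big(L_W^\gamma\in O',\ \gamma^d\Delta_W\le\eta\big)\le e^{C\eta\gamma^{-d}}P(L^\gamma\in O)^{1-1/p}.$$
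Proposition 4.4 gives
$$(1-1/p)\liminf_{\gamma\to0}\gamma^d\log P(L^\gamma\in O)\ge-I_\nu(Q)-C\eta .$$
The constant $C$ does not depend on $W$. Letting $\eta\to0$ and $p\to\infty$ completes the proof of (5.1).

**The magnetization.** Suppose that $Q$ has no fixed jump time, which is the case if $I_\nu(Q)<\infty$. Let $Q^j\to Q$ and $t_j\to t$. Whenever $\omega^j\to\omega$ and $\omega$ is continuous at $t$, we have $\omega^j_{t_j}\to\omega_t$. The extended continuous mapping theorem gives $\Phi(Q^j)_{t_j}\to\Phi(Q)_t$. So $\Phi(Q^j)\to\Phi(Q)$ uniformly in time.

The contraction principle needs continuity only at points of finite rate [DZ, Theorem 4.2.1 and the remarks after it]. This proves (i)⇒(ii) and (i)⇒(iii) for $A_\gamma=J_\gamma$. General couplings are treated in Section 8.

## 7. The rate functional determines the environment

**Proposition 7.1.** *If $\widetilde I_\nu=\widetilde I_{\nu'}$, then $\nu=\nu'$.*

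**Proof.** The common zero $\bar m$ determines $\bar u$. Fix $t\in(0,T]$ with $t<\log2$, and fix $\lambda\in\mathbb R$. For a small cube $B$ put
$$R_B=\sup_\pi\{\lambda\pi_t(B)-\widetilde I_\nu(\pi)\}=\sup_Q\Big\{\lambda\int_Bm^Q_t\,dr-I_\nu(Q)\Big\},$$
and let
$$g_\lambda(r)=\int\log\big(\cosh\lambda+\xi_t^{\bar u}(r,a,s)\sinh\lambda\big)\,\nu_r(da,ds).$$
We claim that
$$R_B=\int_Bg_\lambda\,dr+o(|B|)\qquad\text{as }|B|\to0.\tag{7.1}$$
We use the following fact, obtained by approximating $J$ in $L^1$ by functions in $C_c$: if $|f|\le2$ and $\|f\|_2\to0$, then $\|J*f\|_\infty\to0$.

*Upper estimate.* Since $R_B\ge-|\lambda||B|$, we may restrict the supremum to $I_\nu(Q)\le2|\lambda||B|$. By (3.5) with $W=\emptyset$, $\|u^Q-\bar u\|_\infty=o(1)$ uniformly over such $Q$. The entropy inequality and (3.1) give
$$\lambda\int_Bm_t^Q\,dr-I_\nu(Q)\le\int_{r\in B}\log P_y^{u^Q}(e^{\lambda\omega_t})\,\nu(dy)=\int_Bg_\lambda\,dr+o(|B|).$$

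*Lower estimate.* Take $Q_y$ proportional to $e^{\lambda\omega_t}P^{\bar u}_y$ for $r\in B$, and $Q_y=P_y^{\bar u}$ otherwise. Then
$$\lambda\int_Bm^Q_t\,dr-I^{\bar u}(Q)=\int_Bg_\lambda\,dr,\qquad I^{\bar u}(Q)\le2|\lambda||B|.$$
Moreover $|m^Q-\bar m|\le2\cdot\mathbf 1_B$. So, uniformly in time,
$$\|u^Q-\bar u\|_2^2\le\|u^Q-\bar u\|_\infty\|u^Q-\bar u\|_1=o(|B|).$$
By (4.3), $I_\nu(Q)\le I^{\bar u}(Q)+2|\lambda||B|/p+o(|B|)$ for every $p>1$. This proves (7.1).

By Lebesgue's differentiation theorem, $\nu$ and $\nu'$ have the same $g_\lambda(r)$ for almost every $r$ and all rational $\lambda$. Expanding in powers of $\tanh\lambda$ shows that $\xi_t^{\bar u}(r,\cdot)$ has the same moments under $\nu_r$ and $\nu'_r$. It is bounded, so it has the same law under both.

This function is continuous on the compact space $\overline{\mathbb R}\times\{\pm1\}$ and strictly increasing in $a$. It has the sign of $s$, because $e^{-t}>1-e^{-t}$. It is therefore injective, and $\nu_r=\nu'_r$. ∎

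## 8. Perturbed couplings and large volumes

**Proposition 8.1.** *Let $A,B$ be $n\times n$ matrices with $\|A-B\|\le\varepsilon n$. Assume that the absolute row and column sums of $B$ are at most $K$. Let $F:D^n\to\mathbb R$ be measurable, and suppose that it changes by at most $\lambda$ when one trajectory is changed. Then for every field, every initial configuration and every $p>1$,*
$$\big|\log E_Ae^F-\log E_Be^F\big|\le n\big(\lambda/p+C\varepsilon\big),\qquad C=C(p,\lambda,K,T),$$
*where the subscript indicates the coupling matrix.*

**Proof.** Let $\sigma$ be the dynamics with couplings $A$. Let $\tau$ have the same initial condition, clocks and marks, but evolve in the field $B\sigma_{t-}$. Thus $\tau$ is driven by $\sigma$ and not by itself, so that discrepancies do not feed back.

Let $N$ count the rings at which $\sigma$ and $\tau$ receive different values. Its intensity is at most $\varepsilon n/2$. At most $N$ sites carry different trajectories, so $|F(\sigma)-F(\tau)|\le\lambda N$.

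Apply Lemma 4.1 to $\tau$ at all sites, with $w=B\sigma_{t-}$, $w'=B\tau_{t-}$ and $b=2K$. The bounds on the row and column sums give $\Delta\le4K^2TN$. Under $P'$, the process $\tau$ is the dynamics with couplings $B$, and $N$ has intensity at most $e^{4K}\varepsilon n/2$.

Under both measures, therefore, each exponential moment of $N$ is at most $e^{C\varepsilon n}$. By (4.1) and the Cauchy–Schwarz inequality,
$$E\big[Z^pe^{p\lambda N}\big]\le e^{C\varepsilon n},\qquad E'\big[Z^{-p}e^{p\lambda N}\big]\le e^{C\varepsilon n}.$$
With $q=p/(p-1)$, Hölder's inequality gives
$$E_Ae^F\le E'\big[e^{F(\tau)}Z^{-1}e^{\lambda N}\big]\le e^{C\varepsilon n}(E_Be^{qF})^{1/q},$$
$$E_Be^F\le E\big[e^{F(\sigma)}Ze^{\lambda N}\big]\le e^{C\varepsilon n}(E_Ae^{qF})^{1/q}.$$
After adding a constant we may assume $0\le F\le\lambda n$. Then $(Ee^{qF})^{1/q}\le e^{\lambda n/p}Ee^F$ under any law, and the result follows. ∎

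An LDP at speed $v$ with good rate functional $I$ is equivalent to
$$v^{-1}\log Ee^{vf}\to\sup(f-I)\qquad\text{for all bounded Lipschitz }f$$
[DE, Theorems 1.2.1 and 1.2.3, Corollary 1.2.5]. We use the bounded Lipschitz metric on measures. Then $F=\gamma^{-d}f(L^\gamma)$ on a fixed torus, and $F=nf(\mathbf L^\gamma)$, satisfy the hypothesis of Proposition 8.1 with $\lambda$ independent of $\gamma$. Hence these LDPs are unchanged by perturbations of norm $o(n)$ of matrices with bounded absolute row and column sums.

**End of the proof of Theorem 2.1.** The last observation extends (i)⇒(ii), and hence (i)⇒(iii), to all couplings satisfying (2.2). All the arguments apply along subsequences.

Assume (iii), and let $\nu,\nu'$ be limit points of $\nu^\gamma$. By uniqueness of the rate functional, $\widetilde I_\nu=\widetilde I_{\nu'}$. Proposition 7.1 gives $\nu=\nu'$, so (i) holds. Similarly, (ii) gives $I_\nu=I_{\nu'}$, and again $\nu=\nu'$. ∎

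**Proof of Theorem 2.4.** Fill $[0,\ell_\gamma\gamma^{-1})^d$, starting from the origin, with cubes of side $k\gamma^{-1}$. The remaining sites form a fraction at most $dk/\ell_\gamma$ of the torus. Let $B^k$ put on each cube the Kac couplings of the torus of side $k$, and leave the remaining sites uncoupled. Its absolute row and column sums are at most $\|J\|_1$.

The terms of $J_\gamma\sigma$ and $B^k\sigma$ with displacement $z$ agree at $x$ whenever $x$ and $x-z$ lie in the same cube. Within a cube this fails for a fraction at most $\gamma|z|_1/k$ of the sites. Therefore
$$\frac1n\|J_\gamma-B^k\|\le\varepsilon_k+\frac{dk\|J\|_1}{\ell_\gamma},\qquad\varepsilon_k=2\int|J(r)|\min\Big(1,\frac{|r|_1+d}k\Big)dr,\tag{8.1}$$
and $\varepsilon_k\to0$ as $k\to\infty$.

Fix $k$ and a bounded Lipschitz $G$. Under $B^k$ the cubes are independent, so
$$\frac1n\log E_{B^k}e^{n\mathbf L^\gamma(G)}=\int_{\mathbb T}\psi_\gamma(r)\,dr+o(1).$$
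Here $\psi_\gamma(r)$ is the logarithmic Laplace transform per site of $G(r,\cdot)$, for the cube containing $\ell_\gamma\gamma^{-1}r$. We set it to zero if there is no such cube.

By (2.3), every subsequence has a further subsequence with the following property. For almost every $r$, the measure (2.1) recentered at $\ell_\gamma r$ converges to $dr'\otimes\nu_r$. This limit is translation invariant, and the cube lies at bounded distance from the new origin. So the data in the cube satisfy condition (i) of Theorem 2.1.

Varadhan's lemma gives $\psi_\gamma(r)\to\Psi_{k,\nu_r}(G(r,\cdot))$ along this subsequence. By bounded convergence, the integrals converge along the whole sequence. Proposition 8.1 and (8.1) now yield, with $\lambda=2\|G\|_\infty$,
$$\limsup_{\gamma\to0}\Big|\frac1n\log E_{J_\gamma}e^{n\mathbf L^\gamma(G)}-\int_{\mathbb T}\Psi_{k,\nu_r}(G(r,\cdot))\,dr\Big|\le\frac\lambda p+C\varepsilon_k.$$
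Let $k\to\infty$ and then $p\to\infty$. The first term has a limit as $\gamma\to0$, the second has a limit as $k\to\infty$, and the two limits agree.

Data with $\nu_r\equiv\mu$ exist, by i.i.d. sampling from $\mu$. Applying the above to them, with $G=g$, shows that $\Psi_\mu(g)$ exists. Periodic extension of $Q$ gives $\Psi_{jk,\mu}\ge\Psi_{k,\mu}$, so the limit is the supremum. For general data, bounded convergence identifies the common limit as $\int\Psi_{\nu_r}(G(r,\cdot))\,dr$.

Now take $k=k_\gamma=\lfloor\sqrt{\ell_\gamma}\rfloor$. By (8.1), $\|J_\gamma-B^{k_\gamma}\|=o(n)$. So the Laplace transforms under $B^{k_\gamma}$ have the same limits. The cubes are independent and have vanishing relative size. Lemma 4.3 gives the LDP with rate $\mathbf I$ under $B^{k_\gamma}$, and Proposition 8.1 transfers it to $A_\gamma$.

To contract by $\Phi$ it remains to exclude fixed jump times. The set $U$ of paths that jump in $(t-\varepsilon,t+\varepsilon)$ is open in $D$. Counting rings gives $P(\mathbf L^\gamma(U)>\delta)\le2^n(2\varepsilon)^{\delta n}$ for $\varepsilon<1/2$. If $Q$ gives mass greater than $\delta$ to jumps at $t$, the lower bound of the LDP shows that $\mathbf I(Q)\ge-\delta\log(2\varepsilon)-\log2$ for all small $\varepsilon$. Hence $\mathbf I(Q)=\infty$.

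The almost sure statement is checked in Appendix B. ∎

## 9. Appendix A

**Proof of Proposition 3.1.** If $I_\nu(Q)<\infty$, then $Q$ has no fixed jump time, so $\Phi(Q)$ is continuous. This gives the first assertion. Now fix $\pi_t=m_t\,dr$ continuous in time, and keep $u=J*m$ fixed.

*Step 1: duality.* On $L^\infty([0,T]\times\Lambda)$, with the topology induced by $C_c$, define
$$\mathcal F(m')=\inf\{I^u(Q):Q\in\mathcal X_\nu,\ m^Q=m'\text{ a.e.}\}.$$
Then $\mathcal F(m)=\widetilde I_\nu(\pi)$. On each window $I^u_W$ is a relative entropy with respect to a fixed measure. So $I^u$ is convex and has compact level sets in $\mathcal X_\nu$. The map $Q\mapsto m^Q$ is affine and continuous. Hence $\mathcal F$ is convex and lower semicontinuous.

By the Gibbs variational principle, the Legendre transform of $\mathcal F$ at $V$ is the last integral in (3.4). The Fenchel–Moreau theorem shows that $\widetilde I_\nu(\pi)$ equals the supremum in (3.4).

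*Step 2: $S(\phi^Q)\le I_\nu(Q)$.* Let $\Phi(Q)=\pi$ and $I_\nu(Q)<\infty$. Fix $(r,a)$ and put $z_t=a+u_t(r)$. Let $q$ and $q_0$ be the averages of $Q_y$ and $P^u_y$ over the conditional law of $s$. Then $H(q|q_0)$ is the corresponding average of $H(Q_y|P^u_y)$, and it is finite for almost every $(r,a)$.

The number of jumps has exponential moments under $q_0$, so it is $q$-integrable. Thus $\phi_t=q(\omega_t)$ has bounded variation. For bounded Borel $v$, the variable
$$\exp\Big\{\int v_t\,d\omega_t-\int c(\omega_t,z_t)(e^{-2v_t\omega_t}-1)\,dt\Big\}$$
has $q_0$-mean one. The entropy inequality gives
$$\int v_t\,d\phi_t-\int\Gamma(\phi_t,v_t,z_t)\,dt\le H(q|q_0).$$
Taking for $v$ arbitrary multiples of indicators of null sets shows that $\phi$ is absolutely continuous. Now take for $v_t$ a measurable maximizer of $v\dot\phi_t-\Gamma(\phi_t,v,z_t)$ over $[-k,k]$, and let $k\to\infty$. This gives $\int\mathcal H(\phi_t,\dot\phi_t,z_t)\,dt\le H(q|q_0)$. Integrate over $(r,a)$.

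*Step 3: the supremum is at most $S(\phi)$.* Let $\phi$ be a coloring of $m$, and fix $V$ and $(r,a)$. For the spin with rates $c(\cdot,z_t)$, write
$$\log E\Big[\exp\int_t^TV_{t'}(r)\omega_{t'}\,dt'\ \Big|\ \omega_t=s\Big]=\zeta_t+sv_t.$$
The functions $\zeta$ and $v$ are Lipschitz and vanish at $T$. The backward equation reads
$$\dot\zeta+s\dot v+sV+c(s,z)(e^{-2sv}-1)=0.$$
Averaging with the weights $(1+s\phi_t)/2$ gives
$$\frac d{dt}(\zeta+v\phi)=v\dot\phi-\Gamma(\phi,v,z)-V\phi\le\mathcal H(\phi,\dot\phi,z)-V\phi.$$
Hence $\int V\phi\,dt-(\zeta_0+v_0\phi_0)\le\int\mathcal H\,dt$. After integration over $(r,a)$, the left side is the expression in braces in (3.4). The three steps together prove (3.4). ∎

**Proof of Lemma 3.2.** By (3.1), $|M_t^u(r)-M_t^{u'}(r)|\le\int_0^t|u_{t'}(r)-u'_{t'}(r)|\,dt'$. Picard iteration in $L^\infty$ gives existence and uniqueness.

Let $i(r)=\int H(Q_y|P_y^{u^Q})\,\nu_r(da,ds)$. Pinsker's and Jensen's inequalities give $|m^Q_t-M_t^{u^Q}|\le\sqrt{2i}$. So $\delta_t=|\widehat m_t-m_t^Q|$ satisfies
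$$\delta_t\le f+\int_0^t|J|*\delta_{t'}\,dt',\qquad f=\sqrt{2i}\,\mathbf 1_{W^c}.$$
Since $\delta$ is bounded, iteration gives $\delta_t\le\sum_{k\ge0}\frac{t^k}{k!}|J|^{*k}*f$. Young's inequality yields (3.5). ∎

**Proof of Theorem 2.5.** Write $x^-=\max(-x,0)$.

*Homogeneous trajectories.* Let $Q$ be homogeneous with finite rate, and put $\phi=\phi^Q$ and $m=m^Q$. Then $u^Q_t=\beta m_t$. Since $\mathcal H\ge|\dot\phi|-e^2$, the function $m$ is absolutely continuous.

Choose $v=\beta m_t^-$ in the definition of $\mathcal H$. As $c(-1,z)\le e^{2z}$, we have $\Gamma(\phi,v,a+\beta m_t)\le e^{2b}$. By Proposition 3.1,
$$I_{1,\mu}(Q)\ge\beta\int_{-1}^{m_T}x^-\,dx-Te^{2b}\ge\frac\beta4(1+m_T)-Te^{2b}.$$
The second inequality holds because the integral is concave in $m_T$ and takes the values $0$ and $1/2$ at $-1$ and $1$. This proves the first assertion.

*A growing slab.* Work on the torus of side $k$, with $|r_1|\le k/2$, and let $0<\varepsilon<T$. Put $t(r)=2(T-\varepsilon)|r_1|/k$. Let $m_t(r)$ equal $-1$ up to time $t(r)$, increase linearly to $1$ during the next time interval of length $\varepsilon$, and then stay at $1$. Thus $m_T\equiv1$. We use the coloring $\phi=m$.

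We have $\mathcal H(\phi,0,z)\le1$. For $g>0$ and $\phi<1$,
$$\mathcal H(\phi,g,z)\le1+\frac g2\log\frac{g}{(1-\phi)c(-1,z)}\le1+\frac g2\log\frac{2g}{1-\phi}+gz^-.$$
Hence, with $C=C(\varepsilon,T,b)$ independent of $\beta$,
$$k^{-d}S(\phi)\le C+\beta k^{-d}\iint\dot m_t\,(J_0*m_t)^-\,dr\,dt.$$

Put $\delta=\varepsilon k/(2(T-\varepsilon))$. While $m_t(r)$ is increasing, $m_t(r')=1$ for $|r'_1|\le|r_1|-\delta$. Since $J_0$ is even and nonnegative, at such times
$$(J_0*m_t)^-(r)\le1-2\int_{\delta\le z_1\le2|r_1|-\delta}J_0(z)\,dz.$$
The coefficient of $\beta$ is therefore at most
$$\frac4k\int_0^{k/2}\Big(1-2\int_{\delta\le z_1\le2\rho-\delta}J_0(z)\,dz\Big)d\rho.$$
This tends to zero when first $\varepsilon\to0$ and then $k\to\infty$, because $\int_{z_1>0}J_0=1/2$.

Given $\eta>0$, fix $k$ and $\varepsilon$ that make it less than $\eta$. By (3.4),
$$\beta/2\ge\Psi_\mu(g_\beta)\ge\Psi_{k,\mu}(g_\beta)\ge\beta/2-\eta\beta-C.$$
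The second assertion follows. ∎

## 10. Appendix B

**Proof of Lemma 4.2.** Let $\mathcal K_\delta\subset D$ be the compact set of paths whose jumps are at distance at least $\delta$ from each other and from $0$ and $T$. A trajectory can leave $\mathcal K_\delta$ only if its clock violates this spacing. These events are independent, and their common probability $\varepsilon_\delta$ tends to zero with $\delta$.

Take windows $W_i\uparrow\Lambda$, containing at most $C_i\gamma^{-d}$ sites. Then
$$P\big(L^\gamma(W_i\times\overline{\mathbb R}\times\mathcal K_\delta^c)>1/j\big)\le\big(2^{C_i}\varepsilon_\delta^{1/j}\big)^{\gamma^{-d}}.$$
Given $M$, choose $\delta=\delta(i,j)$ so that the right side is at most $e^{-(M+i+j)\gamma^{-d}}$. The measures in $\mathcal X$ that avoid all these events form a relatively compact set, by Prokhorov's theorem. A union bound concludes. The proofs for $L_W^\gamma$ and $\mathbf L^\gamma$ are the same. ∎

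**Proof of Lemma 4.3.** We check the local criterion of Section 5. The upper bound is Chebyshev's inequality.

For the lower bound let $\Psi^*(Q)=h<\infty$. Each neighborhood of $Q$ contains a set $\{Q':|Q'(G)-y|<\delta\}$, where $G$ is a vector of bounded Lipschitz functions and $y=Q(G)$. Put
$$\psi_\gamma(\lambda)=v_\gamma^{-1}\log Ee^{v_\gamma\lambda\cdot X^\gamma(G)}.$$
These functions are smooth, convex and uniformly Lipschitz. They converge locally uniformly to a function $\psi$ with $\lambda\cdot y-\psi(\lambda)\le h$ for all $\lambda$.

For $\varepsilon>0$, let $\lambda_\gamma$ maximize $\lambda\cdot y-\psi_\gamma(\lambda)-\varepsilon|\lambda|^2$. Then $\lambda_\gamma$ converges to the unique maximizer $\lambda_*$ of the limiting function. Comparison with $\lambda=0$ gives $\varepsilon|\lambda_*|^2\le h$. Moreover,
$$\nabla\psi_\gamma(\lambda_\gamma)=y-2\varepsilon\lambda_\gamma\to y_*:=y-2\varepsilon\lambda_*,\qquad|y_*-y|\le2\sqrt{\varepsilon h}.$$
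Choose $\varepsilon$ so that $|y_*-y|<\delta$.

Tilt the law by $e^{v_\gamma\lambda_\gamma\cdot X^\gamma(G)}$. The summands remain independent. So $X^\gamma(G)$ has vanishing variance, and it converges in probability to $y_*$. Undoing the tilt on arbitrarily small balls around $y_*$ gives
$$\liminf v_\gamma^{-1}\log P\big(|X^\gamma(G)-y|<\delta\big)\ge\psi(\lambda_*)-\lambda_*\cdot y_*\ge\psi(\lambda_*)-\lambda_*\cdot y\ge-h.\qquad∎$$

**Proof of Corollary 2.2 and of the last assertion of Theorem 2.4.** It suffices to consider countably many test functions $\varphi(r)f(a,s)$, with $f=f_0(a)s$ or $f=f_0(a)$.

A sum of $O(\gamma^{-d})$ independent centered variables of size $O(\gamma^d)$ has fourth moment $O(\gamma^{2d})$. This is summable over $\gamma^{-1}\in\mathbb N$. In case (a), therefore, $\nu^\gamma(\varphi f)$ almost surely has the same limit as its mean, which is $\nu(\varphi f)$. The same bound, with Jensen's inequality for the integral over $r$, justifies the i.i.d. sampling used in Section 8.

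In case (b), this argument, conditionally on $\alpha$, replaces the initial spins by their means. For (2.1), approximate $m_0$ locally in $L^1$ by continuous functions. For (2.3), replace the means by $m_0(r)$, using the continuity of translations in $L^1$. In both cases it remains to control weighted sums of $f_0(\alpha(x))-\kappa(f_0)$.

As in [BMOST, Section 4], uniform continuity of the weights lets us average these variables over cubes of fixed side $l$. By the ergodic theorem, the upper limit of what remains is almost surely at most
$$C\,\mathbb E\Big|l^{-d}\sum_{x\in[0,l)^d}f_0(\alpha(x))-\kappa(f_0)\Big|.$$
This tends to zero as $l\to\infty$.

For the dilution, put $n=|\Lambda_\gamma|$ and $\varepsilon_\gamma=\max|J_\gamma(x,y)|/q_\gamma$. For fixed $\sigma,\sigma'$, the quantity $\sum_x\sigma'(x)((A_\gamma-J_\gamma)\sigma)(x)$ is a sum of independent centered variables. They are bounded by $2\varepsilon_\gamma$, and their total variance is at most $4\varepsilon_\gamma\|J\|_1n$. Bernstein's inequality and a union bound give, for some $c_\delta>0$,
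$$\mathbb P\big(\|A_\gamma-J_\gamma\|>\delta n\big)\le4^n\exp(-c_\delta n/\varepsilon_\gamma).$$
This is summable, so (2.2) holds almost surely. ∎
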